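\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\NN}{\mathrm{N}}
\newcommand{\mb}{\medskip\noindent}
\newcommand{\dem}{\noindent{\bf Proof: }}
\newcommand{\findem}{\hfill$\square$\medskip}

\title{A short proof of existence for sweeping processes under directional prox-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the two main theorems of Bernicot and Venel on sweeping processes under directional prox-regularity. Their assumption on the Banach space, tested on one square wave, yields the parallelogram law. The limit of the catching-up scheme is then identified through a scalar inequality which contains no velocity, so that uniform convergence is enough. A separate short argument proves existence in every uniformly convex and uniformly smooth space.
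\end{abstract}

\mb {\bf Key-words:} Sweeping process - Directional prox-regularity - Catching-up algorithm - Parallelogram law.

\mb {\bf MSC:} 34A60, 49J52, 46C15.

\tableofcontents

\section{Introduction}

Let $C$ be a closed subset of a real Banach space $\B$, let $f:\B\to\B$ be a vector field and let $I=[0,T]$. We are concerned with the problem
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dot u(t)+\NN(C,u(t))\ni f(u(t))\qquad\text{a.e. } t\in I,\\[4pt]
u(t)\in C\qquad\text{for all } t\in I,\\[4pt]
u(0)=u_0,
\end{array}\right.
\end{equation}
where $\NN$ is the proximal normal cone. The point $u(t)$ is driven by $f$, and a normal reaction prevents it from leaving $C$.

\mb Such problems go back to J.J.~Moreau \cite{Moreau}, who treated moving convex sets in a Hilbert space by successive projections (the \emph{catching-up} algorithm). Convexity was later relaxed to uniform prox-regularity, notably by G.~Colombo and V.V.~Goncharov \cite{CG} and by L.~Thibault \cite{Th}. For perturbed problems in infinite dimension, see M.~Bounkhel and L.~Thibault \cite{BT} and J.F.~Edmond and L.~Thibault \cite{ET}.

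\mb F.~Bernicot and J.~Venel \cite{BV} observed that the algorithm only projects points of the form $x+hf(x)$, and they asked for prox-regularity only at these points. In order to work in Banach spaces, they also introduced a property called ``$I$-smooth weak compactness''. (Both notions are recalled in Section \ref{sec:hyp}; we follow the arXiv version of \cite{BV} throughout.) Their two main results are the following.

\begin{thm}\label{thm:banach}
Assume that the Banach space $\B$ is separable, reflexive, uniformly smooth and $I$-smoothly weakly compact for some $p\in[2,\infty)$. Assume that $f$ is continuous with at most linear growth, and that $C$ is nonempty, ball-compact and $(r,f)$-prox-regular for some $r>0$. Then (\ref{sys}) has an absolutely continuous solution for every $u_0\in C$.
\end{thm}

\begin{thm}\label{thm:hilbert}
Assume that $\B$ is a Hilbert space, that $f$ is Lipschitz, and that $C$ is nonempty, closed and $(r,f)$-prox-regular for some $r>0$. Then (\ref{sys}) has exactly one absolutely continuous solution for every $u_0\in C$.
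\end{thm}

\mb The proof in \cite{BV} extracts weakly convergent discrete velocities. It identifies their limit by means of a weak continuity property of the projection, which rests on the uniform continuity of duality mappings and on separability. Linear growth is then reached by a second discretization. The proof given here needs none of these ingredients. It is based on two remarks.

\begin{itemize}
\item The norm of an $I$-smoothly weakly compact space comes from an inner product (Proposition \ref{prop:hil}).
\item In a Hilbert space, the scheme gives a bound on the growth of $\|u_n(t)-y\|^2$ for each $y\in C$. This bound survives uniform convergence, and its derivative is the inclusion (\ref{sys}).
\end{itemize}

\mb We have not found the first remark in the literature, although the use of oscillating sequences to show that a weakly continuous nonlinearity is affine is classical \cite{Tartar}. The second one adapts the integral inequalities of P.~B\'enilan and H.~Brezis for monotone evolution equations (see \cite{Brezis}). For uniformly prox-regular sets, integral formulations with a quadratic term are due to P.~Krej\v{c}\'{\i}, G.A.~Monteiro and V.~Recupero \cite{KMR} and to J.G.~Garrido and E.~Vilches \cite{GV}. These authors integrate against the differential of the solution and test with admissible trajectories. Here $C$ is fixed, so constant test points suffice and the velocity disappears. The scheme itself and the Cauchy estimate of Subsection \ref{subsec:lip} are the usual ones, also used in \cite{BV}.

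\mb The first remark shows that Theorem \ref{thm:banach} does not apply to $\ell^p$ for $p\neq2$, although such spaces were among the intended examples. Its conclusion is nevertheless true there, as we show in the last subsection.

\begin{thm}\label{thm:uc}
Theorem \ref{thm:banach} remains valid if the assumptions on $\B$ are replaced by: $\B$ is uniformly convex and uniformly smooth.
\end{thm}

\mb This statement is not used in the proofs of Theorems \ref{thm:banach} and \ref{thm:hilbert}. For a different formulation of nonconvex sweeping processes in smooth Banach spaces, in which the unknown is differentiated through the duality mapping, see \cite{BBB}.

\section{Preliminaries}

We write $\langle\cdot,\cdot\rangle$ for duality pairings and inner products, and $P_C(x)$ for the set of points of $C$ nearest to $x$. The set $C$ is \emph{ball-compact} if it meets each closed ball in a compact set. The map $f$ has \emph{at most linear growth} if $\|f(x)\|\leq L(1+\|x\|)$ for some $L>0$ and all $x$. Lipschitz maps have this property.

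\begin{df}
For $x\in C$ and $s>0$, put
$$\Gamma^s(C,x):=\{w\in\B,\ x\in P_C(x+sw)\},\qquad \NN(C,x):=\bigcup_{s>0}\Gamma^s(C,x).$$
\end{df}

\mb In other words, $w\in\Gamma^s(C,x)$ means that
\begin{equation}\label{ball}
\forall y\in C,\qquad \|x+sw-y\|\geq s\|w\|.
\end{equation}
For fixed $s$, this condition is preserved under norm convergence of $(x,w)$. By the triangle inequality, it is also preserved when $s$ is decreased. In a Hilbert space, squaring shows that it is equivalent to
\begin{equation}\label{quad}
\forall y\in C,\qquad \langle w,y-x\rangle\leq\frac{1}{2s}\|y-x\|^2.
\end{equation}

\mb Besides the Arzel\`a-Ascoli theorem and Gronwall's lemma, Theorems \ref{thm:banach} and \ref{thm:hilbert} use two classical facts. An absolutely continuous curve in a reflexive space is differentiable almost everywhere and is the integral of its derivative \cite{DU}. A norm satisfying the parallelogram law comes from an inner product \cite{JvN}.

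\section{About the two assumptions}\label{sec:hyp}

\subsection{Directional prox-regularity}

\begin{df}[\cite{BV}]\label{df:prox}
The closed set $C$ is $(r,f)$-prox-regular if, whenever $x\in C$ and $0<s<r$, the point $q=x+sf(x)/\|f(x)\|$ has a unique nearest point $z$ in $C$, and
$$\frac{q-z}{\|q-z\|}\in\Gamma^r(C,z).$$
Here $0/\|0\|$ is read as $0$.
\end{df}

\mb This assumption enters only through the following description of one projection step.

\begin{lem}\label{lem:step}
Let $C$ be $(r,f)$-prox-regular, let $x\in C$ and let $h>0$ satisfy $h\|f(x)\|<r$. Then $x+hf(x)$ has a nearest point $z\in C$, and the vector $w:=f(x)-(z-x)/h$ satisfies
$$\|w\|\leq\|f(x)\|\qquad\text{and}\qquad w\in\Gamma^s(C,z)\quad\text{whenever } s\|w\|\leq r.$$
In particular $\|z-x\|\leq 2h\|f(x)\|$.
\end{lem}

\dem If $f(x)=0$, then $z=x$ and $w=0$. Otherwise Definition \ref{df:prox} applies to $q=x+hf(x)$, and $hw=q-z$. Since $x\in C$, we have $h\|w\|\leq\|q-x\|=h\|f(x)\|$. If $w\neq0$, the definition gives (\ref{ball}) at the point $z$ for $s=r/\|w\|$, hence for all smaller $s$. \findem

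\subsection{Geometry of smoothly weakly compact spaces}

In a uniformly smooth space, $\|\cdot\|^p$ is differentiable for $p>1$, and we set $J_p:=\frac1p\nabla\|\cdot\|^p$. Thus $J_p(0)=0$ and, by homogeneity, $\langle J_p(a),a\rangle=\|a\|^p$.

\begin{df}[\cite{BV}]\label{df:swc}
A separable, reflexive, uniformly smooth space $\B$ is $I$-smoothly weakly compact for $p$ if every bounded sequence of $L^\infty(I,\B)$ has a subsequence $(y_n)$ with a weak limit $y$ (in the duality with $L^1(I,\B^*)$) such that
\begin{equation}\label{swc}
\int_I\langle J_p(z+y_n)-J_p(y_n),y_n\rangle\,\phi\,dt\longrightarrow\int_I\langle J_p(z+y)-J_p(y),y\rangle\,\phi\,dt
\end{equation}
for all $z\in L^\infty(I,\B)$ and $\phi\in L^1(I,\R)$.
\end{df}

\begin{prop}\label{prop:hil}
If $\B\neq\{0\}$ is $I$-smoothly weakly compact for $p$, then $p=2$ and $\B$, with its given norm, is a Hilbert space.
\end{prop}

\dem Fix $a,z\in\B$ and consider the square waves $t\mapsto(-1)^{\lfloor 2nt/T\rfloor}a$. They take each of the values $a$ and $-a$ half of the time, and they tend weakly to $0$. Apply (\ref{swc}) to a subsequence, with $\phi=1$ and the constant function $z$. The right side is $0$, and the left side does not depend on $n$. This gives
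\begin{equation}\label{ident}
\langle J_p(z+a)-J_p(z-a),a\rangle=2\|a\|^p\qquad\text{for all } a,z\in\B.
\end{equation}
The choice $z=a\neq0$ yields $2^{p-1}=2$, so $p=2$. Replacing $a$ by $sa$ in (\ref{ident}), we get for $s>0$
$$\frac{d}{ds}\left(\|z+sa\|^2+\|z-sa\|^2\right)=2\langle J_2(z+sa)-J_2(z-sa),a\rangle=4s\|a\|^2.$$
Integration over $[0,1]$ gives $\|z+a\|^2+\|z-a\|^2=2\|z\|^2+2\|a\|^2$. \findem

\begin{rem}
It is stated in \cite[Subsection 5.2]{BV} that $\ell^p(\Z)$ has this property for every even $p$. The square waves above show that this fails for $p\geq4$: weak convergence in $L^\infty(I,\ell^p)$ does not exclude oscillations in time. This does not affect the truth of Theorem \ref{thm:banach}.
\end{rem}

\section{Study of the sweeping process}

\subsection{The case of a ball-compact set}\label{subsec:comp}

We prove Theorem \ref{thm:banach}. The first two steps are valid in any Banach space, and ball-compactness is used only in the second.

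\mb {\bf First step:} The discrete solutions.\\
Put
$$R:=(1+\|u_0\|)e^{2LT},\qquad M:=LR,\qquad \rho:=r/M,$$
and take $n$ so large that $h:=T/n<\rho$. Starting from $x_0=u_0$, we define
$$x_{i+1}\in P_C\big(x_i+hf(x_i)\big),\qquad 0\leq i<n,$$
and we check at the same time that
$$1+\|x_i\|\leq(1+2Lh)^i(1+\|u_0\|)\leq R.$$
Indeed, this bound at rank $i$ gives $\|f(x_i)\|\leq M$. So Lemma \ref{lem:step} provides $x_{i+1}$, and $\|x_{i+1}-x_i\|\leq2Lh(1+\|x_i\|)$ gives the bound at rank $i+1$.

Let $u_n$ be the piecewise affine curve with $u_n(ih)=x_i$. On $[ih,(i+1)h)$, set $u_n^-:=x_i$, $u_n^+:=x_{i+1}$ and $w_n:=f(u_n^-)-\dot u_n$. Set also $u_n^\pm(T):=x_n$. By Lemma \ref{lem:step}, away from the nodes,
\begin{equation}\label{disc}
w_n\in\Gamma^\rho(C,u_n^+),\qquad\|w_n\|\leq M,\qquad\|\dot u_n\|\leq2M,
\end{equation}
and $\|u_n^\pm-u_n\|\leq 2MT/n$ on $I$.

\mb {\bf Second step:} A uniform limit.\\
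The curves $u_n$ are $2M$-Lipschitz, and $u_n(t)$ lies within $2MT/n$ of the compact set $C\cap\overline B(0,R)$. By the Arzel\`a-Ascoli theorem, a subsequence converges uniformly to a $2M$-Lipschitz curve $u$. The functions $u_n^\pm$ have the same limit. Hence $u$ takes its values in $C$, and $u(0)=u_0$.

\mb {\bf Third step:} The limit solves (\ref{sys}).\\
By Proposition \ref{prop:hil}, $\B$ is a Hilbert space. So (\ref{disc}) and (\ref{quad}) give, away from the nodes and for every $y\in C$,
\begin{equation}\label{key}
\langle\dot u_n,u_n^+-y\rangle\leq\langle f(u_n^-),u_n^+-y\rangle+\frac1{2\rho}\|u_n^+-y\|^2.
\end{equation}
Since $u_n^+-u_n$ is a nonnegative multiple of $\dot u_n$, the left side is at least
$$\langle\dot u_n,u_n-y\rangle=\frac12\frac{d}{dt}\|u_n-y\|^2.$$
We integrate over $[t,t']$ and let $n\to\infty$. As $f$ is continuous and $\|f(u_n^-)\|\leq M$, bounded convergence gives
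\begin{equation}\label{evi}
\frac12\|u(t')-y\|^2-\frac12\|u(t)-y\|^2\leq\int_t^{t'}\Big(\langle f(u),u-y\rangle+\frac1{2\rho}\|u-y\|^2\Big)d\tau
\end{equation}
for all $t<t'$ in $I$ and all $y\in C$. The integrand is continuous. At any time $t<T$ where $u$ is differentiable, we divide by $t'-t$ and let $t'\downarrow t$, to obtain
$$\forall y\in C,\qquad\langle f(u(t))-\dot u(t),y-u(t)\rangle\leq\frac1{2\rho}\|y-u(t)\|^2.$$
By (\ref{quad}), this says that $f(u(t))-\dot u(t)\in\Gamma^\rho(C,u(t))\subset\NN(C,u(t))$. Theorem \ref{thm:banach} is proved. \findem

\begin{rem}
If $f$ is bounded and not identically zero, one may take $M=\|f\|_\infty$. The solution then satisfies $f(u)-\dot u\in\Gamma^{r/\|f\|_\infty}(C,u)$. It also satisfies $\|f(u)-\dot u\|\leq\|f\|_\infty$, as one sees by passing to the limit in $\|\int_t^{t'}w_n\|\leq M(t'-t)$. These are the additional conclusions obtained in \cite{BV} for bounded fields.
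\end{rem}

\subsection{The case of a Lipschitz perturbation}\label{subsec:lip}

We prove Theorem \ref{thm:hilbert}. Let $\ell$ be a Lipschitz constant of $f$.

\mb {\bf Existence.} Only the second step has to be changed: we show that $(u_n)$ is a Cauchy sequence for the uniform norm. For $m\geq n$, put $D:=\|u_n-u_m\|$, $\delta:=4MT/n$ and $k:=\ell+1/\rho$. The differences $u_n^\pm-u_m^\pm$ are within $\delta$ of $u_n-u_m$. Write (\ref{key}) for $u_n$ with $y=u_m^+(t)$, then for $u_m$ with $y=u_n^+(t)$, and add:
$$\langle\dot u_n-\dot u_m,u_n^+-u_m^+\rangle\leq k(D+\delta)^2.$$
Since $\|\dot u_n-\dot u_m\|\leq4M$, it follows that almost everywhere
$$\frac12\frac{d}{dt}D^2\leq k(D+\delta)^2+4M\delta\leq2kD^2+2k\delta^2+4M\delta.$$
As $D(0)=0$, Gronwall's lemma gives $D^2\leq Te^{4kT}(4k\delta^2+8M\delta)$, which tends to $0$ as $n\to\infty$. So $(u_n)$ converges uniformly to a Lipschitz curve in the closed set $C$. By the third step, this curve is a solution.

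\mb {\bf Uniqueness.} The reaction $f(u)-\dot u$ of an arbitrary solution belongs to $\Gamma^s$ for some $s$ depending on time, whereas Gronwall's lemma calls for a control on $s$. This point is not addressed in \cite{BV}, and the next lemma settles it. Its starting point, the orthogonality of reaction and velocity, is familiar from the theory of slow solutions \cite{Cornet}.

\begin{lem}\label{lem:scale}
Let $u$ be any absolutely continuous solution of (\ref{sys}), and let $K>0$ be a bound for $\|f(u)\|$ on $I$. Then $f(u)-\dot u\in\Gamma^{r/K}(C,u)$ almost everywhere.
\end{lem}

\dem Fix $t\in(0,T)$ at which $u$ is differentiable and the inclusion holds. Put $x=u(t)$, $v=\dot u(t)$ and $w=f(x)-v$, and choose $s$ with $w\in\Gamma^s(C,x)$. Taking $y=u(t\pm h)$ in (\ref{quad}) and letting $h\downarrow0$, we find $\langle w,v\rangle=0$.

For small $h$, let $z_h$ and $w_h\in\Gamma^{r/K}(C,z_h)$ be given by Lemma \ref{lem:step} at the point $x$. Then $\|z_h-x\|\leq2Kh$ and $w_h-w=v-(z_h-x)/h$. So (\ref{quad}) with $y=z_h$ gives
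$$\langle w,w_h-w\rangle=-\frac1h\langle w,z_h-x\rangle\geq-\frac{2K^2h}{s}.$$
Moreover $z_h$ is a point of $C$ nearest to $x+hf(x)$, and $u(t+h)\in C$. Hence
$$\|w_h\|\leq\frac1h\|x+hf(x)-u(t+h)\|=\|w\|+o(1).$$
Therefore
$$\|w_h-w\|^2=\|w_h\|^2-\|w\|^2-2\langle w,w_h-w\rangle\leq o(1).$$
Thus $(z_h,w_h)\to(x,w)$, and (\ref{ball}) passes to the limit. \findem

\noindent Now let $u$ and $\tilde u$ be two solutions, with a common bound $K$. By the lemma, each of them satisfies (\ref{quad}) with $s=r/K$, and we may test it against the other. Adding the two inequalities gives
$$\frac12\frac{d}{dt}\|u-\tilde u\|^2\leq\Big(\ell+\frac Kr\Big)\|u-\tilde u\|^2.$$
Hence $u=\tilde u$ by Gronwall's lemma, and Theorem \ref{thm:hilbert} is proved. \findem

\subsection{Extension to uniformly convex and uniformly smooth spaces}

We prove Theorem \ref{thm:uc}. The idea of upgrading weak convergence of velocities by comparing $L^2$ norms is classical; see for instance \cite{BCC}. We use three standard facts. If $\B$ is uniformly convex, then so is $L^2(I,\B)$ \cite{Day}. A uniformly convex Banach space is reflexive. In such a space, $g_n\rightharpoonup g$ and $\limsup\|g_n\|\leq\|g\|$ imply $g_n\to g$.

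For a unit vector $\nu$, let $j(\nu)$ be the derivative of the norm at $\nu$, so that $\|j(\nu)\|=\langle j(\nu),\nu\rangle=1$. Uniform smoothness provides a bounded nondecreasing function $\omega$, with $\omega(0^+)=0$, such that
\begin{equation}\label{smooth}
\|\nu-a\|\leq1-\langle j(\nu),a\rangle+\|a\|\,\omega(\|a\|)\qquad(\|\nu\|=1,\ a\in\B).
\end{equation}

\medskip
\dem The first two steps of Subsection \ref{subsec:comp} give a subsequence $u_n\to u$. Put $w:=f(u)-\dot u$. We claim that
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\|w_n(t)\|\leq\|w(t)\|
\end{equation}
at every time $t$ where $u$ is differentiable and which is not a node of any subdivision. Fix such a $t$, and omit it from the notation. Put $j_n:=j(w_n/\|w_n\|)$, or $j_n:=0$ if $w_n=0$. If $w_n\neq0$, Lemma \ref{lem:step} gives
$$\Big\|\frac{w_n}{\|w_n\|}-\frac{y-u_n^+}{r}\Big\|\geq1\qquad\text{for all } y\in C.$$
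So by (\ref{smooth}), in all cases,
$$\forall y\in C,\qquad\langle j_n,y-u_n^+\rangle\leq\|y-u_n^+\|\,\omega\big(\|y-u_n^+\|/r\big).$$
The choice $y=u_n^-=u_n^+-h\dot u_n$ gives
$$-\langle j_n,\dot u_n\rangle\leq2M\,\omega(2Mh/r)\longrightarrow0.$$
The choice $y=u(t+\epsilon)$ gives
$$\limsup_{n\to\infty}\,\langle j_n,u(t+\epsilon)-u(t)\rangle\leq3M\epsilon\,\omega(3M\epsilon/r).$$
Dividing by $\epsilon$ and letting $\epsilon\downarrow0$, we get $\limsup\,\langle j_n,\dot u\rangle\leq0$. The claim (\ref{limsup}) now follows from the identity
$$\|w_n\|=\langle j_n,w\rangle+\langle j_n,f(u_n^-)-f(u)\rangle+\langle j_n,\dot u\rangle-\langle j_n,\dot u_n\rangle.$$

The sequence $(w_n)$ is bounded in $L^2(I,\B)$, and for each $t$
$$\int_0^tw_n=\int_0^tf(u_n^-)-u_n(t)+u_0\longrightarrow\int_0^tw.$$
So $w_n\rightharpoonup w$ in $L^2(I,\B)$. Since $\|w_n\|\leq M$, Fatou's lemma and (\ref{limsup}) give $\limsup\|w_n\|_{L^2}\leq\|w\|_{L^2}$. Hence $w_n\to w$ in $L^2(I,\B)$, and almost everywhere along a subsequence. Passing to the limit in $w_n\in\Gamma^\rho(C,u_n^+)$ by means of (\ref{ball}), we conclude that $w\in\Gamma^\rho(C,u)$ almost everywhere. \findem

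\noindent We end with two questions. Uniform convexity serves essentially to turn (\ref{limsup}) into strong convergence, and we do not know whether it can be dropped from Theorem \ref{thm:uc}. The question of uniqueness outside Hilbert spaces, raised in \cite{BV}, is not settled by the present arguments either.

\end{document}
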